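\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\jj}{\boldsymbol{j}}
\newcommand{\JJ}{\boldsymbol{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
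\newcommand{\cR}{\mathcal{R}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks[1]

\begin{document}

\title{Well-posedness and long-time behavior of the Cahn-Hilliard equation with degenerate mobility and singular diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider de Gennes' model for polymer blends, a Cahn-Hilliard equation whose mobility vanishes and whose gradient coefficient blows up at the pure phases. Conti, Giorgini and Ricchi recently constructed global weak solutions for data of finite energy. We prove that the problem is well posed in every bounded smooth three-dimensional domain and for every measurable datum with values in $[-1,1]$: the weak solution $u$ is unique, and $\arcsin u$ depends Lipschitz continuously in $L^2(\Omega)$ on its initial value. Solutions become bounded in $H^2(\Omega)$ at positive times and satisfy the energy equality. For data of finite energy they belong to $L^4(0,T;H^2(\Omega))$, without convexity of $\Omega$. Every solution other than a pure phase eventually separates from $\pm1$ and converges to a single equilibrium. The main tool is an explicit change of unknown which makes the equation monotone up to a linear term.
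\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\R^3$ be a bounded smooth domain with outer normal $\nn$, and let $\Omega_T=\Omega\times(0,T)$. We study the system
\begin{equation}\label{CH}
\partial_t u=\dv(b(u)\nabla\mu),\qquad
\mu=-\dv(a(u)\nabla u)+\frac{a'(u)}{2}|\nabla u|^2+\Psi'(u)\qquad\text{in }\Omega_T,
\end{equation}
with the conditions
\begin{equation}\label{BC}
\partial_\nn u=b(u)\partial_\nn\mu=0\quad\text{on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0\quad\text{in }\Omega.
\end{equation}
The unknown $u\in[-1,1]$ is the difference of two concentrations. The coefficients are those of de Gennes' theory of polymer blends \cite{dG}:
\[
b(u)=1-u^2,\qquad a(u)=\frac{2}{1-u^2},\qquad
\Psi(u)=\frac\theta2\big[(1+u)\ln(1+u)+(1-u)\ln(1-u)\big]-\frac{\theta_0}{2}u^2,
\]
with $0<\theta<\theta_0$. Throughout the paper we write
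\[
\phi=\arcsin u,\qquad s=\sin\phi=u,\qquad c=\cos\phi=\sqrt{b(u)}.
\]
The free energy and the chemical potential are then
\begin{equation}\label{Emu}
E(u)=\int_\Omega\big(|\nabla\phi|^2+\Psi(u)\big)\dx,\qquad \mu=-\frac{2\Delta\phi}{c}+\Psi'(u).
\end{equation}
Smooth solutions conserve the mean value $\overline u$ and dissipate $E$ at the rate $\int_\Omega b(u)|\nabla\mu|^2\dx$.

\subsection{Literature review}
For degenerate mobility and constant $a$, weak solutions were constructed by Elliott and Garcke \cite{EG}; see \cite{LMS,Mu} for a gradient-flow approach. For singular $a$ and constant mobility, Schimperna and Paw\l ow \cite{SP} obtained existence, regularity and a uniqueness result in convex domains. Canc\`es and Matthes \cite{CM} proved existence for a nonlocal relative of \eqref{CH}, and Zinsl \cite{Zi} did so for gradient flows of generalized Fisher informations. For \eqref{CH} itself, the best result known to us is the existence theorem of Conti, Giorgini and Ricchi \cite{CGR}, recalled below. They list uniqueness, propagation of regularity and long-time behavior as open problems for degenerate mobilities.

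Near a pure phase, the leading part of \eqref{CH} resembles the Derrida-Lebowitz-Speer-Spohn (DLSS) equation. The DLSS operator is monotone in $L^2$ when written for the square root of the density; see \cite{JM08}. Fischer \cite{Fi} turned this into a uniqueness theorem, by deriving an equation for the square root of a weak solution. Matthes, Savar\'e and Schlichting \cite{MSS} recently proved maximal monotonicity in convex domains. These works are the model for our approach. However, \eqref{CH} differs from the DLSS equation by terms of the same scaling as $\Delta^2$, and in three dimensions the energy estimate is too weak to treat them as perturbations.

\subsection{The main results}
Let $V=\{v\in H^2(\Omega):\partial_\nn v=0\text{ on }\partial\Omega\}$, and let $\|\cdot\|$ be the norm of $L^2(\Omega)$. For $\phi,\eta\in V$ set
\[
\cE(\phi;\eta)=\int_\Omega\Big(2\Delta\phi\,(c\Delta\eta-2s\nabla\phi\cdot\nabla\eta)+(\theta-\theta_0c^2)\nabla u\cdot\nabla\eta\Big)\dx.
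\]

\begin{definition}\label{def}
A function $u:\Omega_T\to[-1,1]$ is a \emph{weak solution} of \eqref{CH}--\eqref{BC} if $u\in C([0,T];L^2(\Omega))$, $u(0)=u_0$, $\phi\in L^2(0,T;V)$, and
\begin{equation}\label{weak}
\frac{\mathrm d}{\mathrm dt}\int_\Omega u\eta\dx+\cE(\phi;\eta)=0\quad\text{in the sense of distributions on }(0,T),\qquad\forall\,\eta\in V.
\end{equation}
\end{definition}

This is the weak formulation of \cite{CGR}, with the flux eliminated and with no energy inequality. We use their existence theorem in the following form.

\begin{theorem}[{\cite[Theorem 1.1]{CGR}}]\label{CGRthm}
Let $|u_0|\le1$, $\arcsin u_0\in H^1(\Omega)$ and $|\overline{u_0}|<1$. For every $T>0$ there exist a weak solution $u$ and a field $\widehat\JJ\in L^2(\Omega_T)$ such that, with $\JJ=c\widehat\JJ$, for almost every $t$,
\begin{gather}
\langle\partial_tu,\eta\rangle=-\int_\Omega\JJ\cdot\nabla\eta\dx,\qquad\forall\,\eta\in H^1(\Omega),\label{flux1}\\
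\JJ=-2\nabla(c\Delta\phi)-4s\Delta\phi\nabla\phi+(\theta-\theta_0c^2)\nabla u\quad\text{in the sense of distributions on }\Omega,\label{flux2}\\
E(u(t))+\int_0^t\|\widehat\JJ\|^2\,\mathrm d\tau\le E(u_0).\label{EI}
\end{gather}
If $\Omega$ is convex, then $u,\phi\in L^4(0,T;H^2(\Omega))$.
\end{theorem}

The condition $\partial_\nn\phi=0$ is not displayed in \cite[Theorem 1.1]{CGR}. It holds for the solutions built there, because $\phi$ is a weak limit in $L^2(0,T;H^2(\Omega))$ of functions which satisfy it.

Our main result is the following.

\begin{theorem}[Well-posedness]\label{main}
Let $\Omega\subset\R^3$ be a bounded smooth domain. For every measurable $u_0:\Omega\to[-1,1]$ and every $T>0$, problem \eqref{CH}--\eqref{BC} has exactly one weak solution. There exists $\Lambda=\Lambda(\Omega,\theta,\theta_0)$ such that any two weak solutions satisfy
\begin{equation}\label{stab}
\|\arcsin u_1(t)-\arcsin u_2(t)\|\le2e^{\Lambda t}\,\|\arcsin u_1(0)-\arcsin u_2(0)\|,\qquad\forall\,t\in[0,T].
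\end{equation}
\end{theorem}

In particular, the solution is defined on $[0,\infty)$.

\begin{theorem}[Regularity]\label{reg}
The solution given by Theorem \ref{main} has the following properties.
\begin{itemize}
\item[(i)] \textbf{Smoothing}: there exists $C=C(\Omega,\theta,\theta_0)$, independent of $u_0$, such that
\begin{equation}\label{smooth}
\|\partial_t\phi(t)\|+\|\phi(t)\|_{H^2(\Omega)}^2\le C\Big(1+\frac1t\Big)\qquad\text{for a.e. }t>0.
\end{equation}
\item[(ii)] \textbf{Energy equality}: for a.e. $t>0$, the function $\mu(t)$ in \eqref{Emu} belongs to $H^1_{\rm loc}$ of the open set $\{|u(t)|<1\}$, and
\begin{equation}\label{EE}
E(u(t_2))+\int_{t_1}^{t_2}\!\int_{\{|u(t)|<1\}}b(u)|\nabla\mu|^2\dx\dt=E(u(t_1)),\qquad\forall\,0<t_1<t_2.
\end{equation}
\item[(iii)] \textbf{Finite energy data}: if $\arcsin u_0\in H^1(\Omega)$, then \eqref{EE} holds also for $t_1=0$, and
\[
\phi\in C([0,\infty);H^1(\Omega)),\qquad u,\phi\in L^4(0,T;H^2(\Omega)),\quad\forall\,T>0.
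\]
\end{itemize}
\end{theorem}

\begin{theorem}[Long-time behavior]\label{long}
Let $|\overline{u_0}|<1$. There exist $t_*,\delta_*>0$ such that $|u|\le1-\delta_*$ in $\overline\Omega\times[t_*,\infty)$. As $t\to\infty$, $u(t)$ converges in $C(\overline\Omega)\cap H^1(\Omega)$ to a function $u_\infty\in V$ whose chemical potential is constant.
\end{theorem}

\begin{remark}
Theorems \ref{main} and \ref{reg} remove both the finite energy and the convexity assumption from Theorem \ref{CGRthm}. Together with Theorem \ref{long}, they address the three problems raised in \cite{CGR} for this model. We do not know whether separation from $\pm1$ holds at every positive time; our proofs allow the solution to touch the pure phases before $t_*$. The proofs use the exact form of $a$ and $b$, and say nothing about the case $a\equiv1$.
\end{remark}

\subsection{Key ideas}
\begin{itemize}
\item[1.] Dividing \eqref{CH} by $c$, one formally obtains
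\begin{equation}\label{phieq}
\partial_t\phi+2\big(\Delta^2\phi+|\nabla\phi|^2\Delta\phi+\tan\phi\,(\Delta\phi)^2\big)+\cR(\phi)=0,
\end{equation}
where
\[
\cR(\phi)=-(\theta-\theta_0c^2)\Delta\phi+(\theta\tan\phi-3\theta_0cs)|\nabla\phi|^2.
\]
To justify \eqref{phieq} we use the entropy $1-c$, as in \cite{CGR}. We show that its dissipation is finite for every weak solution, however it was constructed.

\item[2.] If the linearization of the bracket in \eqref{phieq} in a direction $w$ is tested with $w$, the result is, up to boundary terms,
\[
\int_\Omega\Big((\Delta w+w\tan\phi\,\Delta\phi)^2+w^2|D^2\phi|^2-|\nabla\phi|^2|\nabla w|^2\Big)\dx.
\]
The last term has the wrong sign. We therefore measure perturbations by $\int_\Omega g(\phi)w^2\dx$, with
\begin{equation}\label{g}
g(\phi)=3+8\cos\phi-\cos^2\phi\in[3,10].
\end{equation}
The concavity of $g$ produces the positive term $-g''|\nabla\phi|^2|\nabla w|^2$. After six divergences are added, the whole integrand becomes a positive definite quadratic form. The reduction to an algebraic problem follows the method of systematic integration by parts of J\"ungel and Matthes \cite{JM06}, applied here to the linearized equation.

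\item[3.] The resulting coercivity absorbs the curvature terms on $\partial\Omega$, so convexity is not needed. It also gives a smoothing effect like that of Br\'ezis \cite{Br} for subdifferentials. The $H^2(\Omega)$ bound then makes orbits compact in $C(\overline\Omega)$, and we conclude along the lines of Abels and Wilke \cite{AW}.
\end{itemize}

\section{Functional setting}

Unless otherwise stated, $C$ and $\delta$ are positive constants which depend only on $\Omega,\theta,\theta_0$ and may change from line to line. The space $V$ is an algebra embedded in $C(\overline\Omega)\cap W^{1,6}(\Omega)$, and its smooth elements are dense in it. We use the Gagliardo-Nirenberg inequality $\|\nabla v\|_{L^4}^2\le C\|v\|_{L^\infty}\|v\|_{H^2}$ and the trace inequality $\|v\|_{L^1(\partial\Omega)}\le C\|v\|_{W^{1,1}(\Omega)}$. Tangential differentiation of $\partial_\nn v=0$ gives, for smooth $v\in V$,
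\begin{equation}\label{curv}
|D^2v\nabla v\cdot\nn|\le C|\nabla v|^2\qquad\text{on }\partial\Omega.
\end{equation}

Let $\cK=\{\phi\in V:|\phi|\le\pi/2\}$. We call $\phi\in\cK$ \emph{separated} if $\max|\phi|<\pi/2$. Both $\nabla\phi$ and $D^2\phi$ vanish a.e. on $\{c=0\}$, and integrands containing negative powers of $c$ are set equal to zero there. We have the following inequality of Lions-Villani type \cite{LV}:
\begin{equation}\label{LV}
\int_\Omega\frac{|\nabla\phi|^4}{c^2}\dx\le C\|D^2\phi\|^2,\qquad\forall\,\phi\in\cK.
\end{equation}
For separated $\phi$ it follows by integrating $\dv(\tan\phi\,|\nabla\phi|^2\nabla\phi)$ and using the Cauchy-Schwarz inequality. In general, apply this to $(1-\kappa)\phi$ and use Fatou's lemma as $\kappa\to0$.

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For small $\kappa>0$ set $\chi_\kappa=\chi(c/\kappa)$. A prime on a function of $\phi$ denotes the derivative in $\phi$. Then
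\begin{equation}\label{cut}
c|\chi_\kappa'|+c^2|\chi_\kappa''|\le C\,\mathbf 1_{\{0<c\le2\kappa\}}.
\end{equation}

Finally, let $\mathcal Y=L^2(0,T;V')+L^{4/3}(0,T;W^{1,4}(\Omega)')+L^1(\Omega_T)$.

\begin{lemma}\label{chain}
Let $v_1,v_2\in L^2(0,T;V)\cap L^\infty(\Omega_T)\cap C([0,T];L^2(\Omega))$ with $\partial_tv_i\in\mathcal Y$. Let $\Phi\in C^3(\R^2)$ and $\zeta\in V$. Then $t\mapsto\int_\Omega\Phi(v_1,v_2)\zeta\dx$ is absolutely continuous, with derivative $\sum_i\langle\partial_tv_i,\partial_i\Phi(v_1,v_2)\zeta\rangle$.
\end{lemma}

\begin{proof}
The formula holds for the time mollifications $v_i^\kappa$. These are uniformly bounded and, on compact subintervals of $(0,T)$, they converge in $L^2(V)$. By the Gagliardo-Nirenberg inequality they also converge in $L^4(W^{1,4})$. Hence, along a subsequence, $\partial_i\Phi(v_1^\kappa,v_2^\kappa)\zeta$ converges in both spaces and boundedly almost everywhere. Each of the three components of $\partial_tv_i^\kappa$ converges strongly in its own space, so we can pass to the limit.
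\end{proof}

If $u$ is a weak solution, then $\nabla\phi\in L^4(\Omega_T)$. Thus $\partial_tu=-\cE(\phi;\cdot)\in\mathcal Y$, and the lemma applies to $u$.

\section{Entropy estimates and the equation for \texorpdfstring{$\phi$}{phi}}

For $\phi\in\cK$, $\ve\in[0,1]$ and $\sigma\in C^1([-\frac\pi2,\frac\pi2])$, define
\begin{align*}
\cH_\ve(\phi)&=\int_\Omega\frac1{c+\ve}\Big(|D^2\phi|^2+\frac{|\nabla\phi|^4}{c^2}\Big)\dx,\\
\cI[\sigma]&=\int_\Omega\Big(2\sigma(\Delta\phi)^2+2(\sigma'-\sigma\tan\phi)|\nabla\phi|^2\Delta\phi+(\theta-\theta_0c^2)\sigma|\nabla\phi|^2\Big)\dx.
\end{align*}
For $\ve>0$ let $\sigma_\ve=1/(c+\ve)$.

\begin{lemma}\label{entropy}
For all $\phi\in\cK$ and $\ve\in(0,1]$ we have $\delta\,\cH_\ve(\phi)\le\cI[\sigma_\ve]+C$.
\end{lemma}

\begin{proof}
We may assume that $\phi$ is separated, by passing to $(1-\kappa)\phi$ and using \eqref{LV} and dominated convergence. By density we may also assume that $\phi$ is smooth. Write $\sigma=\sigma_\ve$ and
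\begin{gather*}
L=D^2\phi+\tan\phi\,\nabla\phi\otimes\nabla\phi,\\
\Theta=\sigma(D^2\phi\nabla\phi-\Delta\phi\nabla\phi)+\big(\sigma\tan\phi-\tfrac12\sigma'\big)|\nabla\phi|^2\nabla\phi.
\end{gather*}
Expanding the divergence gives
\begin{multline}\label{ent1}
\sigma(\Delta\phi)^2+(\sigma'-\sigma\tan\phi)|\nabla\phi|^2\Delta\phi+\dv\Theta\\
=\sigma|L|^2-\tfrac12\sigma'|\nabla\phi|^2\tr L+\big(\sigma+\tfrac32\sigma'\tan\phi-\tfrac12\sigma''\big)|\nabla\phi|^4.
\end{multline}
We have $\sigma'=s\sigma^2$, $\sigma''=c\sigma^2+2s^2\sigma^3$ and $c\sigma\le1$. So the last coefficient is at least $\frac12(\sigma+s^2\sigma^2/c)\ge\sigma^2/(2c)$. The middle term is bounded in modulus by $\frac12\sigma|L|^2+\frac38\sigma^3|\nabla\phi|^4$. Since $\sigma/c\ge\frac12$, the right-hand side of \eqref{ent1} is at least $\frac12\sigma|L|^2+\frac1{16}\sigma|\nabla\phi|^4$.

Next, integrating $\dv(\sigma\tan\phi\,|\nabla\phi|^2\nabla\phi)$ we find
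\[
\int_\Omega(2\sigma\tan^2\phi-\sigma'\tan\phi-\sigma)|\nabla\phi|^4\dx=\int_\Omega\sigma\tan\phi\,\big(2L\nabla\phi\cdot\nabla\phi+|\nabla\phi|^2\tr L\big)\dx.
\]
As $\sigma'\tan\phi\le\sigma\tan^2\phi$, Young's inequality yields $\cH_\ve\le C\int_\Omega\sigma(|L|^2+|\nabla\phi|^4)\dx$.

It remains to bound the lower-order and boundary terms. Since $\sigma c^2\le1$, we have $\int_\Omega\sigma|\nabla\phi|^2\dx\le C\cH_\ve^{1/2}$. By \eqref{curv} and the trace inequality,
\[
\Big|\int_\Omega\dv\Theta\dx\Big|\le C\int_\Omega\sigma|\nabla\phi|\Big(|\nabla\phi|+|D^2\phi|+\frac{|\nabla\phi|^2}{c}\Big)\dx\le C\big(\cH_\ve^{1/2}+\cH_\ve^{3/4}\big).
\]
The claim follows from Young's inequality.
\end{proof}

The functional $\cI$ arises from the test functions
\[
h_{\ve,\kappa}(u)=\int_0^{\arcsin u}\frac{\sigma_\ve(\psi)\chi_\kappa(\psi)}{\cos\psi}\,\mathrm d\psi.
\]
They are smooth on $[-1,1]$, being constant near $\pm1$, and $|h_{\ve,\kappa}(u)|\le|\tan\phi|$. The chain rule, \eqref{LV} and \eqref{cut} give, for $\phi\in\cK$,
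\begin{equation}\label{testh}
\cE(\phi;h_{\ve,\kappa}(u))=\cI[\sigma_\ve\chi_\kappa]\longrightarrow\cI[\sigma_\ve]\qquad\text{as }\kappa\to0,
\end{equation}
with the bound $|\cI[\sigma_\ve\chi_\kappa]|\le C_\ve(1+\|\phi\|_{H^2}^2)$.

Let $\cK_0=\{\phi\in\cK:\cH_0(\phi)<\infty\}$. For $\phi\in\cK_0$ we define $\cA(\phi)\in V'$, the spatial part of \eqref{phieq}, by
\[
\langle\cA(\phi),\zeta\rangle=\int_\Omega\Big(2\Delta\phi\,\big[\Delta\zeta+(\tan\phi\,\Delta\phi+|\nabla\phi|^2)\zeta\big]+\cR(\phi)\zeta\Big)\dx.
\]

\begin{proposition}\label{renorm}
Every weak solution satisfies
\begin{equation}\label{H0}
\int_{t_1}^{t_2}\cH_0(\phi)\dt\le C(1+t_2-t_1),\qquad\forall\,0\le t_1<t_2\le T,
\end{equation}
and $\partial_t\phi=-\cA(\phi)\in\mathcal Y$.
\end{proposition}

\begin{proof}
The primitive $H$ of $h_{\ve,\kappa}$ with $H(0)=0$ satisfies $0\le H(u)\le1-c$. By Lemma \ref{chain},
\[
\int_{t_1}^{t_2}\cE(\phi;h_{\ve,\kappa}(u))\dt=\int_\Omega\big(H(u(t_1))-H(u(t_2))\big)\dx\le|\Omega|.
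\]
Let $\kappa\to0$ using \eqref{testh}, apply Lemma \ref{entropy}, and let $\ve\to0$. This proves \eqref{H0}. It follows that $\cA(\phi)\in L^2(0,T;V')+L^1(\Omega_T)$.

For $\eta\in V$ we have the identity
\[
c\Delta\eta-2s\nabla\phi\cdot\nabla\eta=\Delta(c\eta)+(\tan\phi\,\Delta\phi+|\nabla\phi|^2)c\eta.
\]
Moreover $c\,\cR(\phi)=-\dv((\theta-\theta_0c^2)\nabla u)$. Hence $\cE(\phi;\eta)=\langle\cA(\phi),c\eta\rangle$. We apply Lemma \ref{chain} to the smooth function $\Phi_\kappa(u)=\int_0^{\arcsin u}\chi_\kappa(\psi)\,\mathrm d\psi$, whose derivative is $\chi_\kappa/c$. For $\zeta\in V$ we obtain
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\Phi_\kappa(u)\zeta\dx=-\langle\cA(\phi),\chi_\kappa\zeta\rangle.
\]
As $\kappa\to0$, $\Phi_\kappa(u)\to\phi$ uniformly. By \eqref{cut}, the terms on the right containing derivatives of $\chi_\kappa$ are bounded pointwise by
\[
C\,\mathbf 1_{\{0<c\le2\kappa\}}\frac{|\Delta\phi|}{\sqrt c}\Big(\frac{|\Delta\phi|}{\sqrt c}|\zeta|+\frac{|\nabla\phi|^2}{c^{3/2}}|\zeta|+\frac{|\nabla\phi|}{\sqrt c}|\nabla\zeta|\Big),
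\]
which tends to zero in $L^1(\Omega_T)$ by \eqref{H0}. The other terms converge by dominated convergence.
\end{proof}

\section{The monotonicity inequality}

Let $g=g(\phi)$ be given by \eqref{g}. For a separated $\phi\in\cK$ and $w\in V$, we introduce the matrices
\[
P=D^2w,\qquad W=wD^2\phi,\qquad S=\nabla\phi\otimes\nabla w,\qquad R=w\nabla\phi\otimes\nabla\phi
\]
and their traces
\[
X=\Delta w,\qquad y=w\Delta\phi,\qquad z=\nabla\phi\cdot\nabla w,\qquad r=w|\nabla\phi|^2.
\]
We also set $Y=y/c$, $\varrho=r/c$, $Z=X+sY$, and
\[
\mathfrak d=Z^2+c|P|^2+|W|^2+|S|^2+\varrho^2,\qquad\cD(\phi,w)=\int_\Omega\mathfrak d\dx.
\]
On the open subset of $V$ formed by separated functions, the map $\cA$ is smooth with values in $V'$. We denote its derivative by $\cA'$.

\begin{proposition}\label{key}
For every separated $\phi\in\cK$ and every $w\in V$,
\begin{gather}
\langle\cA'(\phi)w,gw\rangle+\tfrac12\langle\cA(\phi),g'w^2\rangle\ge\delta\,\cD(\phi,w)-C\|w\|^2,\label{key1}\\
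|\langle\cA(\phi),gw\rangle|\le C(1+\|\Delta\phi\|)\,\cD(\phi,w)^{1/2}.\label{key2}
\end{gather}
\end{proposition}

It is essential that the constants do not depend on $\min c$. By density we take $\phi$ and $w$ smooth. The proof occupies the next three subsections.

\subsection{Integration by parts}
Set $k=g''+g$. We have $\Delta(gw)=gX+2g'z+g'y+g''r$ and
\[
\tfrac12\Delta(g'w^2)=g'(wX+|\nabla w|^2)+2g''wz+\tfrac12w(g''y+g'''r).
\]
Hence the left-hand side of \eqref{key1} equals $2\int_\Omega\fq_0\dx+\mathcal T$, where
\[
\mathcal T=\int_\Omega\big(gw\,\cR'(\phi)w+\tfrac12g'w^2\cR(\phi)\big)\dx
\]
and
\begin{align*}
\fq_0={}&gX^2+2g'Xz+g'\Delta\phi|\nabla w|^2+2(g'+g\tan\phi)Xy+k(rX+2yz)+\tfrac12k'ry\\
&+\Big(\frac g{c^2}+\frac{g''+g'\tan\phi}2\Big)y^2.
\end{align*}
For our choice of $g$,
\[
g'=2cs-8s,\qquad g''=4c^2-8c-2,\qquad k=1+3c^2,\qquad g'+g\tan\phi=(3+c^2)\tan\phi,
\]
and the last term of $\fq_0$ equals $(3+4c-c^2+c^4)Y^2$.

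With $\gamma=16c-5c^2$, consider the following vector fields and their divergences:
\begin{align*}
\Theta_1&=g'|\nabla w|^2\nabla\phi,&\dv\Theta_1&=g''|S|^2+2g'P:S+g'\Delta\phi|\nabla w|^2,\\
\Theta_2&=\gamma(P\nabla w-X\nabla w),&\dv\Theta_2&=\gamma(|P|^2-X^2)+\gamma'(P:S-Xz),\\
\Theta_3&=w(W\nabla\phi-y\nabla\phi),&\dv\Theta_3&=|W|^2-y^2+2(W:S-yz),\\
\Theta_4&=\tan\phi\,wr\nabla\phi,&\dv\Theta_4&=\varrho^2+\tan\phi\,(2W:R+ry+2rz),\\
\Theta_5&=r\nabla w,&\dv\Theta_5&=|S|^2+2W:S+rX,\\
\Theta_6&=c^2(wz\nabla\phi-r\nabla w),&\dv\Theta_6&=c^2(z^2-|S|^2-W:S+P:R+yz-rX).
\end{align*}
In the last line we used that $\Theta_6$ is orthogonal to $\nabla\phi$. Define
\[
\fq=\fq_0+\dv\big(-\Theta_1+\Theta_2+\tfrac52\Theta_3+\tfrac12\Theta_4-\Theta_5+\tfrac92\Theta_6\big).
\]
Only $\Theta_2$ and $\Theta_3$ have a normal component on $\partial\Omega$. By \eqref{curv},
\begin{equation}\label{q0q}
\int_\Omega\fq_0\dx\ge\int_\Omega\fq\dx-C\int_{\partial\Omega}\big(c|\nabla w|^2+w^2|\nabla\phi|^2\big).
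\end{equation}

Let $A^\circ$ denote the traceless symmetric part of a $3\times3$ matrix $A$. If $A$ is symmetric, then $A:B=A^\circ:B^\circ+\frac13\tr A\tr B$. Put $\xi^2=|S|^2-z^2\ge0$ and $\beta=3-\frac92c^2$. Collecting terms, we find that $rX$ cancels and that
\begin{equation}\label{q}
\begin{split}
\fq={}&\gamma|P^\circ|^2+P^\circ:\big(6csS^\circ+\tfrac92c^2R^\circ\big)+\tfrac52|W^\circ|^2+W^\circ:\big(\beta S^\circ+\tan\phi\,R^\circ\big)\\
&+\big(1+8c-\tfrac{17}2c^2\big)\xi^2+(1+8c-4c^2)z^2\\
&+\big(3-\tfrac83c+\tfrac73c^2\big)X^2+2s(3+c^2)XY+\big(3+4c-\tfrac83c^2+c^4\big)Y^2\\
&-4csXz+c(9c^2-2)Yz+\tfrac12\varrho^2+s\varrho z+s\big(\tfrac56-3c^2\big)\varrho y.
\end{split}
\end{equation}

\subsection{The pointwise inequality}

\begin{lemma}\label{alg}
There is a numerical constant $\delta>0$ such that $\fq\ge\delta\,\mathfrak d$.
\end{lemma}

\begin{proof}
\emph{Step 1: the traceless parts.} Choosing the first coordinate axis along $\nabla\phi$, one sees that
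\[
|\lambda_1S^\circ+\lambda_2R^\circ|^2=\tfrac12\lambda_1^2\xi^2+\tfrac23(\lambda_1z+\lambda_2r)^2,\qquad\forall\,\lambda_1,\lambda_2\in\R.
\]
Since $\gamma\ge c+10c$, completing squares shows that the first line of \eqref{q} is at least
\[
c|P^\circ|^2+\tfrac52|\widetilde W|^2-\tfrac9{20}cs^2\xi^2-\tfrac35c\big(sz+\tfrac34c^2\varrho\big)^2-\tfrac1{20}\beta^2\xi^2-\tfrac1{15}(\beta z+s\varrho)^2,
\]
where $\widetilde W=W^\circ+\frac15(\beta S^\circ+\tan\phi\,R^\circ)$. As $|\beta|\le3$, the total coefficient of $\xi^2$ is then at least
\[
\tfrac12+8c(1-c)-\tfrac9{20}cs^2-\tfrac9{20}\ge\tfrac1{20}.
\]
The total coefficient of $z^2$ is
\[
\tfrac25+\tfrac{37}5c-\tfrac{11}5c^2+\tfrac35c^3-\tfrac{27}{20}c^4\ge\tfrac25+\tfrac{22}3c-3c^2.
\]
Using $y^2=c^2Y^2$, we arrive at
\begin{equation}\label{split}
\fq\ge c|P^\circ|^2+\tfrac52|\widetilde W|^2+\tfrac1{20}\xi^2+\fq_1+\tfrac13\fq_2.
\end{equation}
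Here
\begin{gather*}
\fq_1=\Pi\varrho^2+s\varrho\big(\omega z+(\tfrac56-3c^2)y\big)+\tfrac25z^2+y^2,\\
\Pi=\tfrac{13}{30}s^2+\tfrac12c^2-\tfrac{27}{80}c^5,\qquad\omega=\tfrac35\big(1+c^2-\tfrac32c^3\big),
\end{gather*}
and $\fq_2$ is the quadratic form in $(X,Y,z)$ with matrix
\[
\mathsf M=\begin{pmatrix}
9-8c+7c^2&3s(3+c^2)&-6cs\\
3s(3+c^2)&9+12c-11c^2+3c^4&\frac32c(9c^2-2)\\
-6cs&\frac32c(9c^2-2)&22c-9c^2
\end{pmatrix}.
\]

\emph{Step 2: the form $\fq_1$.} For $c\in[0,1]$ we have $c^2-\frac32c^3\le\frac{16}{243}<\frac1{15}$, so $0<\omega<\frac{16}{25}$. Also $s^2(9c^2-5)\le\frac49$. Therefore
\[
s^2\Big(\tfrac58\omega^2+\tfrac14\big(\tfrac56-3c^2\big)^2\Big)\le\big(\tfrac{32}{125}+\tfrac{25}{144}\big)s^2+\tfrac19c^2<\tfrac{13}{30}s^2+\tfrac{13}{80}c^2\le\Pi.
\]
This is the condition for $\fq_1$ to be positive definite in $(\varrho,z,y)$. It holds on the whole closed interval $|\phi|\le\pi/2$, so $\fq_1\ge\delta(\varrho^2+z^2+y^2)$.

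\emph{Step 3: the form $\fq_2$.} The first leading minor of $\mathsf M$ is positive. For $c\in(0,1]$ the second one is
\[
c\,(36-105c+172c^2-5c^3-24c^4+30c^5)\ge c\,(36-105c+143c^2)>0.
\]
The determinant is given by
\begin{align*}
\frac{4\det\mathsf M}{c^2}={}&2844-11976c+17764c^2-7496c^3-4785c^4+9336c^5-3807c^6\\
={}&2844(1-c)^6+5088c(1-c)^5+544c^2(1-c)^4+680c^3(1-c)^3\\
&+2211c^4(1-c)^2+5518c^5(1-c)+1880c^6.
\end{align*}
Thus $\mathsf M$ is positive definite and $\det\mathsf M\ge\delta c^2$. By inspection,
\[
|\fq_2-9Z^2|\le Cc\,(X^2+Y^2+z^2).
\]
So the largest eigenvalue of $\mathsf M$ is at most $C$ and the second is at most $Cc$. The smallest is then at least $\delta c$. Using the last display once more, we get $\fq_2\ge\delta(Z^2+cX^2)$.

Finally, $|W|\le|\widetilde W|+C(|S|+|\varrho|+|y|)$ and $|P|^2=|P^\circ|^2+\frac13X^2$. The lemma follows from \eqref{split}.
\end{proof}

\subsection{Boundary and lower-order terms}
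Write $\cD=\cD(\phi,w)$ and $\boldsymbol p=\nabla w+\tan\phi\,w\nabla\phi$. An integration by parts gives
\[
\|\boldsymbol p\|^2+\|w\nabla\phi\|^2=-\int_\Omega wZ\dx.
\]
Moreover $c|\nabla w|^2\le2|\boldsymbol p|^2+2w\varrho$. Hence
\begin{equation}\label{interp}
\|\boldsymbol p\|^2+\|w\nabla\phi\|^2+\|\sqrt c\,\nabla w\|^2\le C\|w\|\,\cD^{1/2}.
\end{equation}
Let $\boldsymbol\nu$ be a smooth extension of $\nn$ to $\overline\Omega$. Since $\partial_\nn w=0$,
\[
\int_{\partial\Omega}c|\nabla w|^2=\int_\Omega\dv\Big(c\big(|\nabla w|^2\boldsymbol\nu-(\nabla w\cdot\boldsymbol\nu)\nabla w\big)\Big)\dx.
\]
The term in which the derivative falls on $c$ is
\[
-s\,\nabla w\cdot\big[(\nabla\phi\cdot\boldsymbol\nu)\nabla w-(\nabla w\cdot\boldsymbol\nu)\nabla\phi\big].
\]
The bracket does not change if $\nabla w$ is replaced there by $\boldsymbol p$, so this term is bounded by $C|S||\boldsymbol p|$. The other terms are bounded by $Cc(|P||\nabla w|+|\nabla w|^2)$. The trace inequality also gives
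\[
\int_{\partial\Omega}w^2|\nabla\phi|^2\le C\|w\nabla\phi\|\big(\|w\nabla\phi\|+\|W\|+\|S\|\big).
\]
By \eqref{interp}, we conclude that
\begin{equation}\label{bdry}
\int_{\partial\Omega}\big(c|\nabla w|^2+w^2|\nabla\phi|^2\big)\le C\big(\|w\|^{1/2}\cD^{3/4}+\|w\|\,\cD^{1/2}\big).
\end{equation}

We turn to $\mathcal T$. Pointwise, we have
\[
|w\cR(\phi)|\le C\mathfrak d^{1/2},\qquad\Big|\cR'(\phi)w-\theta\Big(-X+2z\tan\phi+\frac r{c^2}\Big)\Big|\le C\mathfrak d^{1/2}.
\]
Integrating $\dv(g\tan\phi\,w^2\nabla\phi)$ yields
\[
\int_\Omega gw\Big(-X+2z\tan\phi+\frac r{c^2}\Big)\dx=-\int_\Omega w\,(gZ+g's\varrho)\dx.
\]
Therefore $|\mathcal T|\le C\|w\|\,\cD^{1/2}$. Now \eqref{key1} follows from \eqref{q0q}, Lemma \ref{alg}, \eqref{bdry} and Young's inequality. Estimate \eqref{key2} follows from
\[
\langle\cA(\phi),gw\rangle=\int_\Omega\Big(2\Delta\phi\,(gZ+2g'z+g'y+kr)+gw\cR(\phi)\Big)\dx.
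\]
This proves Proposition \ref{key}.\qed

\subsection{The change of unknown}
Define
\[
G(\phi)=\int_0^\phi\sqrt{g(\psi)}\,\mathrm d\psi,\qquad\langle\cB(\phi),\zeta\rangle=\langle\cA(\phi),G'(\phi)\zeta\rangle.
\]
The function $G$ is smooth and $\sqrt3\le G'\le\sqrt{10}$ on $[-\frac\pi2,\frac\pi2]$.

\begin{corollary}\label{mono}
There exists $\Lambda=\Lambda(\Omega,\theta,\theta_0)\ge1$ such that, for all $\phi_0,\phi_1\in\cK_0$ and $v=G(\phi_1)-G(\phi_0)$,
\begin{gather}
\cM(\phi_1,\phi_0):=\langle\cB(\phi_1)-\cB(\phi_0),v\rangle+\Lambda\|v\|^2\ge0,\label{mono1}\\
-\langle\cB(\phi_1),v\rangle\le C\big(1+\|\phi_0\|_{H^2}+\|\phi_1\|_{H^2}\big)\cM(\phi_1,\phi_0)^{1/2}+\Lambda\|v\|^2.\label{mono2}
\end{gather}
\end{corollary}

\begin{proof}
If $\phi\in\cK_0$, then $\cA((1-\kappa)\phi)\to\cA(\phi)$ in $V'$ by dominated convergence, because $|\tan((1-\kappa)\phi)|\le1/\cos\phi$. So we may assume that $\phi_0$ and $\phi_1$ are separated. For $\lambda\in[0,1]$ let
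\[
\phi_\lambda=G^{-1}(G(\phi_0)+\lambda v),\qquad w_\lambda=\partial_\lambda\phi_\lambda=\frac v{G'(\phi_\lambda)}.
\]
Each $\phi_\lambda$ is separated. By the Gagliardo-Nirenberg inequality, $\|\phi_\lambda\|_{H^2}\le C(1+\|\phi_0\|_{H^2}+\|\phi_1\|_{H^2})$. Set
\[
m(\lambda)=\langle\cB(\phi_\lambda),v\rangle=\langle\cA(\phi_\lambda),g(\phi_\lambda)w_\lambda\rangle.
\]
Since $\partial_\lambda(G'(\phi_\lambda)v)=\frac12g'(\phi_\lambda)w_\lambda^2$, the derivative $m'(\lambda)$ is the left-hand side of \eqref{key1} at $(\phi_\lambda,w_\lambda)$. Hence, for a suitable $\Lambda$,
\[
m'(\lambda)+\Lambda\|v\|^2\ge\delta\,\cD(\phi_\lambda,w_\lambda).
\]
Integration gives $\cM(\phi_1,\phi_0)\ge\delta\int_0^1\cD(\phi_\lambda,w_\lambda)\,\mathrm d\lambda$, which proves \eqref{mono1}. It also gives $-m(1)\le|m(\lambda)|+\Lambda\|v\|^2$ for every $\lambda$. Averaging in $\lambda$ and using \eqref{key2}, we obtain \eqref{mono2}.
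\end{proof}

\section{Well-posedness: proof of Theorem \ref{main}}

\subsection{Uniqueness and continuous dependence}
Let $u_1,u_2$ be weak solutions and $\phi_i=\arcsin u_i$. By Proposition \ref{renorm}, $\phi_i(t)\in\cK_0$ for a.e. $t$, and Lemma \ref{chain} applies to $(\phi_1,\phi_2)$. With $v=G(\phi_1)-G(\phi_2)$ it gives
\begin{equation}\label{contr}
\frac12\frac{\mathrm d}{\mathrm dt}\|v\|^2+\cM(\phi_1,\phi_2)=\Lambda\|v\|^2.
\end{equation}
By \eqref{mono1}, $\|v(t)\|\le e^{\Lambda t}\|v(0)\|$. As $\sqrt{10/3}<2$, this proves \eqref{stab} and uniqueness.

\subsection{Existence}
Choose smooth functions $\phi_0^n$, with $\max|\phi_0^n|<\pi/2$, which converge to $\arcsin u_0$ in $L^2(\Omega)$. Let $u^n$ be the solutions given by Theorem \ref{CGRthm} for the data $\sin\phi_0^n$. By \eqref{stab}, $\phi^n=\arcsin u^n$ converges in $C([0,T];L^2(\Omega))$ to some $\phi$. By \eqref{H0}, the sequence is bounded in $L^2(0,T;V)$. Hence $\Delta\phi^n\rightharpoonup\Delta\phi$ weakly in $L^2(\Omega_T)$ and, by interpolation, $\nabla\phi^n\to\nabla\phi$ strongly in $L^2(\Omega_T)$. We can pass to the limit in \eqref{weak} for smooth $\eta\in V$, and then extend it to all $\eta\in V$ by density.\qed

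\section{Regularity: proof of Theorem \ref{reg}}

Taking $\eta=1$ in \eqref{weak} shows that $\overline u$ is conserved. If $|\overline{u_0}|=1$, the solution is constant and there is nothing to prove. We assume $|\overline{u_0}|<1$ from now on.

\subsection{The smoothing effect}
For $\tau\in[0,1]$ and $t>0$ let
\begin{gather*}
N_\tau(t)=\|G(\phi(t+\tau))-G(\phi(t))\|^2,\qquad\cM_\tau(t)=\cM(\phi(t+\tau),\phi(t)),\\
K(t)=1+\|\phi(t)\|_{H^2},\qquad I(\tau)=\int_0^\infty te^{-2\Lambda t}N_\tau(t)\dt.
\end{gather*}
Both $N_\tau$ and $I$ are bounded by $C$. By \eqref{contr},
\[
\frac{\mathrm d}{\mathrm dt}\big(t^2e^{-2\Lambda t}N_\tau\big)+2t^2e^{-2\Lambda t}\cM_\tau=2te^{-2\Lambda t}N_\tau.
\]
Consequently,
\begin{equation}\label{sm1}
\sup_{t>0}\,t^2e^{-2\Lambda t}N_\tau(t)\le2I(\tau),\qquad\int_0^\infty t^2e^{-2\Lambda t}\cM_\tau(t)\dt\le I(\tau).
\end{equation}
Now fix $t$ with $\phi(t)\in\cK_0$ and differentiate in $\tau$. By Lemma \ref{chain} and \eqref{mono2},
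\[
\partial_\tau N_\tau(t)\le C\big(K(t)+K(t+\tau)\big)\cM_\tau(t)^{1/2}+2\Lambda N_\tau(t),\qquad N_0(t)=0.
\]
We multiply by $te^{-2\Lambda t}$ and integrate in $\tau$ and $t$. By \eqref{H0}, $\int_0^\infty e^{-2\Lambda t}K(t+\tau)^2\dt\le C$. The Cauchy-Schwarz inequality, \eqref{sm1} and the boundedness of $I$ then give
\[
I(\tau)\le C\int_0^\tau I(\tau')^{1/2}\,\mathrm d\tau'.
\]
Thus $\sup_{[0,\tau]}I\le C\tau\,(\sup_{[0,\tau]}I)^{1/2}$, that is, $I(\tau)\le C\tau^2$. By \eqref{sm1},
\[
\|\phi(t+\tau)-\phi(t)\|\le\frac{C\tau}t\qquad\text{for }0<t\le1.
\]
For $t>1$ we apply this bound to the solution starting from $u(t-1)$. Hence $\phi$ is locally Lipschitz from $(0,\infty)$ to $L^2(\Omega)$, and $\|\partial_t\phi(t)\|\le C(1+1/t)$.

For a.e. $t$, \eqref{weak} now reads $\cE(\phi;\eta)=-\int_\Omega c\eta\,\partial_t\phi\dx$. We take $\eta=h_{\ve,\kappa}(u)$, for which $|c\eta|\le1$. By \eqref{testh} and Lemma \ref{entropy}, letting $\kappa\to0$ and then $\ve\to0$,
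\[
\cH_0(\phi(t))\le C\big(1+\|\partial_t\phi(t)\|\big).
\]
This proves \eqref{smooth}. By weak lower semicontinuity, the $H^2$ bound holds for every $t>0$.

\subsection{Energy equality}\label{ssEE}
For every $t_1>0$, the function $u(t_1)$ is an admissible datum in Theorem \ref{CGRthm}. By uniqueness, $u$ satisfies \eqref{flux1}--\eqref{flux2} for $t>t_1$. Fix a time at which these relations and \eqref{smooth} hold.

By \eqref{flux2}, $c\Delta\phi\in W^{1,3/2}(\Omega)$. On the open set $\{c>0\}$ we therefore have
\[
\mu=-\frac{2(c\Delta\phi)}{c^2}+\Psi'(u)\in W^{1,3/2}_{\rm loc}.
\]
Differentiating and using $c^2\Psi''(u)=\theta-\theta_0c^2$, we obtain
\begin{equation}\label{Jmu}
c^2\nabla\mu=\JJ\qquad\text{in }\{c>0\}.
\end{equation}
In particular, $\mu\in H^1_{\rm loc}$ there. Set $\jj=c\nabla\mu$ on $\{c>0\}$ and $\jj=0$ elsewhere. Then $\JJ=c\jj$ and $|\jj|\le|\widehat\JJ|$.

Let $\mu_n=\max(-n,\min(\mu,n))$. The function $\eta=\chi_\kappa\mu_n$ belongs to $H^1(\Omega)$, and \eqref{flux1} gives
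\[
\int_\Omega\chi_\kappa c\mu_n\partial_t\phi\dx=-\int_{\{|\mu|<n\}}\chi_\kappa|\jj|^2\dx-\int_\Omega\mu_nc\chi_\kappa'\,\jj\cdot\nabla\phi\dx.
\]
By \eqref{cut}, the last integral tends to zero as $\kappa\to0$. Let $q=-2\Delta\phi+c\Psi'(u)\in L^2(\Omega)$, where $c\Psi'(u)$ is extended by zero to $\{c=0\}$. Then $q=c\mu$ on $\{c>0\}$ and $q=0$ a.e. elsewhere. Letting $\kappa\to0$ and then $n\to\infty$, we find
\[
\int_\Omega q\,\partial_t\phi\dx=-\|\jj\|^2.
\]
On the other hand, $\phi\in W^{1,\infty}(t_1,t_2;L^2(\Omega))\cap L^\infty(t_1,t_2;V)$, and $\Psi\circ\sin\in C^1([-\frac\pi2,\frac\pi2])$. So $E(u(\cdot))$ is Lipschitz on $[t_1,t_2]$, with derivative $\int_\Omega q\,\partial_t\phi\dx$. This proves \eqref{EE}.

\subsection{Finite energy data}
Let $\arcsin u_0\in H^1(\Omega)$. By \eqref{EE}, $E(u(t))$ is nonincreasing for $t>0$. Its limit as $t\to0$ is at most $E(u_0)$ by \eqref{EI}, and at least $E(u_0)$ by lower semicontinuity. Thus \eqref{EE} holds for $t_1=0$. The function $\phi$ is weakly continuous in $H^1(\Omega)$ and $\|\nabla\phi\|$ is continuous, so $\phi\in C([0,\infty);H^1(\Omega))$.

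By \eqref{weak} and \eqref{flux1}, for a.e. $t$ we have $\cE(\phi;\eta)=\int_\Omega c\jj\cdot\nabla\eta\dx$ for all $\eta\in V$. The choice $\eta=h_{1,\kappa}(u)$ gives
\[
\cI[\sigma_1\chi_\kappa]=\int_\Omega\sigma_1\chi_\kappa\,\jj\cdot\nabla\phi\dx\le\|\jj\|\,\|\nabla\phi\|.
\]
By Lemma \ref{entropy} with $\ve=1$,
\[
\|\phi\|_{H^2}^2\le C\big(1+\|\jj\|\,\|\nabla\phi\|\big).
\]
The right-hand side belongs to $L^2(0,T)$ by \eqref{EE}. Hence $\phi\in L^4(0,T;H^2(\Omega))$. The same holds for $u$, since $D^2u=cD^2\phi-s\nabla\phi\otimes\nabla\phi$.\qed

\section{Long-time behavior: proof of Theorem \ref{long}}

\subsection{Separation from the pure phases}
By \eqref{smooth}, the orbit $\{\phi(t):t\ge1\}$ is bounded in $V$, hence relatively compact in $C(\overline\Omega)\cap H^1(\Omega)$. Let $\phi(t_n)\to\phi_\infty$ with $t_n\to\infty$. We know that $\jj\in L^2(1,\infty;L^2(\Omega))$ and that $\phi$ is Lipschitz on $[1,\infty)$ with values in $L^2(\Omega)$. After moving $t_n$ by $o(1)$, we may therefore assume that \eqref{flux2} holds at $t_n$ and that $\|\jj(t_n)\|\to0$. In the limit, $\phi_\infty$ satisfies \eqref{flux2} with $\JJ=0$.

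In the next two paragraphs $u,c,s,\mu$ refer to $\phi_\infty$. The set $\{x\in\Omega:c(x)>0\}$ is not empty, because $|\overline u|<1$. Let $U$ be one of its connected components. As in \eqref{Jmu}, $\mu$ is equal to a constant $\mu_\infty$ in $U$. Since $u\Psi'(u)\ge-\theta_0$,
\[
\Delta c=-s\Delta\phi_\infty-c|\nabla\phi_\infty|^2\le-\tfrac12cu\big(\Psi'(u)-\mu_\infty\big)\le\lambda c\quad\text{in }U,\qquad\lambda=\tfrac12(\theta_0+|\mu_\infty|).
\]

We test this inequality with $\zeta\chi_\kappa\mathbf 1_U\in H^1(\Omega)$, where $\zeta\ge0$ is smooth on $\overline\Omega$, and use $\partial_\nn c=0$. By \eqref{cut}, the term containing $\nabla\chi_\kappa$ is bounded by a constant times $\int_{\{0<c\le2\kappa\}}|\nabla\phi_\infty|^2c^{-1}\dx$, which tends to zero by \eqref{LV}. Thus $\tilde c=c\mathbf 1_U$, which is the limit of $c\chi_\kappa\mathbf 1_U$ in $H^1(\Omega)$, satisfies
\[
\int_\Omega(\nabla\tilde c\cdot\nabla\zeta+\lambda\tilde c\,\zeta)\dx\ge0.
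\]
Taking for $\zeta$ nonnegative solutions of the Neumann heat equation, we deduce that $\tilde c\ge e^{-\lambda}e^{\Delta}\tilde c$. The Neumann heat kernel at time one is bounded below by a positive constant. Hence $U=\Omega$ and $\min_{\overline\Omega}c>0$.

We have shown that every limit point of the orbit is separated and has a constant chemical potential. By compactness in $C(\overline\Omega)$, there exist $t_*,\delta_*>0$ such that $|u(t)|\le1-\delta_*$ for all $t\ge t_*$.

\subsection{Convergence to equilibrium}
From now on, constants may depend on the solution. Fix a limit point $\phi_\infty$ with chemical potential $\mu_\infty$, and let $u_\infty=\sin\phi_\infty$. Then $E(u(t))$ decreases to $E(u_\infty)$.

We use the \L ojasiewicz-Simon inequality in the form of \cite[Theorem 2]{FM}. Let $\mathsf X$ be a Banach space densely and continuously embedded in a Hilbert space $\mathsf H$. Let $\mathcal L$ be a $C^2$ functional near $x_\infty\in\mathsf X$, whose gradient $\nabla\mathcal L$ is analytic with values in $\mathsf H$ and vanishes at $x_\infty$. If the derivative of $\nabla\mathcal L$ at $x_\infty$ is Fredholm of index zero, then there is $\vartheta\in[\frac12,1)$ such that
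\[
|\mathcal L(x)-\mathcal L(x_\infty)|^\vartheta\le C\|\nabla\mathcal L(x)\|_{\mathsf H}\qquad\text{for }x\text{ near }x_\infty\text{ in }\mathsf X.
\]
We take $\mathsf X=V\times\R$, $\mathsf H=L^2(\Omega)\times\R$, $x_\infty=(\phi_\infty,\mu_\infty)$ and
\[
\mathcal L(\psi,\ell)=E(\sin\psi)-\ell\int_\Omega(\sin\psi-\overline{u_0})\dx.
\]
The gradient is analytic near $x_\infty$, because $\phi_\infty$ is separated and $V\subset C(\overline\Omega)$. Its derivative is a compact perturbation of the isomorphism $(\psi,\ell)\mapsto(\psi-2\Delta\psi,\ell)$.

For a.e. $t>t_*$ we have $\|\mu-\overline\mu\|\le C\|\jj\|$ by the Poincar\'e inequality, and
\[
\mathcal L(\phi,\overline\mu)=E(u),\qquad\nabla\mathcal L(\phi,\overline\mu)=\big(c(\mu-\overline\mu),0\big).
\]
The identity $-2\Delta\phi=c(\mu-\Psi'(u))$ and its integral over $\Omega$ show that $(\phi,\overline\mu)$ is close to $x_\infty$ in $\mathsf X$ whenever $\|\phi-\phi_\infty\|_{C(\overline\Omega)}$ and $\|\jj\|$ are small. By compactness of the orbit, the first of these quantities is small if $\|u-u_\infty\|_{(H^1)'}$ is. Hence there is $\ve>0$ such that
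\[
\big(E(u(t))-E(u_\infty)\big)^\vartheta\le C\|\jj(t)\|\qquad\text{for a.e. }t>t_*\text{ with }\|u(t)-u_\infty\|_{(H^1)'}<\ve.
\]
(When $\|\jj(t)\|$ is not small, this holds because the left-hand side is bounded.)

If $E(u(t))=E(u_\infty)$ at some finite time, then $u$ is stationary afterwards. Otherwise, \eqref{flux1} and \eqref{EE} give, at the times just described,
\[
\|\partial_tu\|_{(H^1)'}\le\|\jj\|\le-C\frac{\mathrm d}{\mathrm dt}\big(E(u)-E(u_\infty)\big)^{1-\vartheta}.
\]
Integrate from a time $t_n$ so large that both $\|u(t_n)-u_\infty\|_{(H^1)'}$ and $C(E(u(t_n))-E(u_\infty))^{1-\vartheta}$ are less than $\ve/2$. The solution then never leaves the $\ve$-neighborhood of $u_\infty$, and $\partial_tu\in L^1(t_n,\infty;H^1(\Omega)')$. Therefore $u(t)\to u_\infty$ in $H^1(\Omega)'$ and, by compactness, in $C(\overline\Omega)\cap H^1(\Omega)$.\qed

\end{document}
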